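\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand\defn[1]{{\bf #1}}
\newcommand\kk{\Bbbk}
\newcommand\PP{\mathbb{P}}
\newcommand\bG{\mathbf{G}}
\newcommand\calC{\mathcal{C}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calI{\mathcal{I}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\gr{\mathrm{gr}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Ad{Ad}

\begin{document}

\title{Bruhat atlases on cotangent bundles of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

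\begin{abstract}
Knutson and Sam constructed a Bruhat atlas on $GL_n/B\times Mat_n$, in which
$T^*GL_n/B$ is a stratum, and left open whether that stratum has a Bruhat
atlas of its own. We construct Bruhat atlases on a family of vector bundles
that includes their space and $T^*GL_n/P$ for every parabolic $P$. For
$T^*GL_n/B$ the Dynkin diagram is the ``broom'' they predicted. This
determines all the compatibly split subvarieties for the splitting of
$T^*GL_n/P$ induced by that of Mehta and van der Kallen, and proves a
conjecture of Thomsen. In characteristic zero we show that $T^*G/B$ has a
torus-equivariant Bruhat atlas only if $G$ is of type $A$, whereas $T^*G/P$
has one whenever $P$ is an intersection of at most two cominuscule maximal
parabolics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Statement of results}\label{sec:intro}

A \defn{Bruhat atlas} on a stratified variety is a cover by open sets that
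are stratified-isomorphic to Bruhat cells of a single Kac--Moody group $H$
(see \S\ref{sec:strat}). Knutson and Sam \cite{KS} found one on
$Fl(n)\times Mat_n$, with $H=GL_{2n}$. One of its strata is $T^*GL_n/B$,
stratified by the subvarieties compatible with the Frobenius splitting of
\cite{MvdK}. The charts induced on this stratum are Kazhdan--Lusztig
varieties in $GL_{2n}/B$, not Bruhat cells. In \cite[\S1]{KS} they report a
long unsuccessful search for an atlas on $T^*GL_n/B$ itself, and predict the
Dynkin diagram it would need.

We treat both spaces, and their parabolic analogues, at once. Let $\kk$ be an
algebraically closed field and $V=\kk^n$, with standard flag $E^\bullet$ and
opposite flag $E_\bullet$. Let $P\leq GL_n$ be the standard parabolic with
blocks of sizes $a_1,\dots,a_r$. Write points of $GL_n/P$ as flags
$0=F_0\subset\dots\subset F_r=V$, and put $\gr_k=F_k/F_{k-1}$. Fix a weakly
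increasing function $h\colon\{1,\dots,r\}\to\{0,\dots,r\}$ such that
\begin{equation}\label{eq:adm}
 a_k=1\quad\text{whenever}\quad h(k)\geq k,
\end{equation}
and define
\[
 M=\{(F,X)\in GL_n/P\times Mat_n\ :\ XF_k\subseteq F_{h(k)}\text{ for all }k\}.
\]
Condition \eqref{eq:adm} is automatic for $P=B$. It holds for every $P$ when
$h(k)=k-1$, and then $M=T^*GL_n/P$. The torus $S=T\times\kk^\times$ acts on
$M$, with $T$ the diagonal torus and $\kk^\times$ scaling $X$. Let
$\widetilde M$ be the preimage of $M$ in $Fl(n)\times Mat_n$; it is one of
the strata of \cite{KS}.

The Dynkin diagram of $H$ can be read off from a pile of $n$ cards. We
\emph{remove} blocks $1,\dots,r$, of sizes $a_1,\dots,a_r$, from the top of
the pile in this order, and we \emph{add} blocks $1,\dots,r$ to the top in
this order. Block $k$ is removed when exactly $h(k)$ blocks have been added.
If $a_k>1$, then block $k$ is removed before it is added, and the same cards
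are put back with their contacts intact. There is one node for each contact
between two cards, whether present at the start or newly made. Two nodes are
joined if at some moment they are consecutive contacts. For instance:
\begin{center}\small
\begin{tabular}{l|l|l}
 $h(k)$ & $M$ & diagram of $H$\\ \hline
 $n$ & $Fl(n)\times Mat_n$ & $A_{2n-1}$, as in \cite{KS}\\
 $k$ & Grothendieck--Springer space & broom with handle $n-1$ and $n$ bristles\\
 $k-1$ & $T^*GL_n/B$ & broom with handle $n-2$ and $n+1$ bristles\\
 $k-1$ & $T^*GL_n/P$, $P\neq GL_n$ & $A_{n-1}$ with one clone of node $a_k$ for each $k$
\end{tabular}
\end{center}
The third row is the diagram predicted in \cite{KS}. The \defn{boundary} of
a stratified variety is the union of its proper strata.

\begin{Theorem}\label{thm:main}
There is a stratification of $M$ with the following properties.
\begin{enumerate}
\item It has an $S$-equivariant Bruhat atlas for the group $H$ just
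described. The charts are the preimages of the permuted big cells of $GL_n/P$.
\item For $P=B$ its strata are the strata of \cite{KS} contained in $M$. In
general each stratum is the image of a stratum of $\widetilde M$.
\item The strata are normal and Cohen--Macaulay, with rational singularities
in characteristic zero. Intersections of unions of strata are reduced. The
boundary is an anticanonical divisor, and it generates the stratification.
\item In characteristic $p$, exactly one $S$-invariant Frobenius splitting of
$M$ is compatible with the boundary. Its compatibly split subvarieties are
exactly the strata. It is obtained from the corresponding splitting of
$Fl(n)\times Mat_n$ by restricting to $\widetilde M$ and pushing forward.
\end{enumerate}
\end{Theorem}

The key statement is (1). The case $P=B$, $h\equiv n$ is the setting of the
main theorem of \cite{KS}.

On $T^*GL_n/P$ there is a second natural splitting. Let $f_P$ be the product,
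over $1\leq i<n$, of the lowest nonzero coefficient in $t$ of the Northwest
$i\times i$ minor of $t+X$, the coefficients being functions on $T^*GL_n/P$.
Tange \cite[Theorem 1]{Ta} proved that $f_P$ has degree $\dim GL_n/P$, and
that $f_P^{p-1}$ is a splitting, namely the top degree component of the
splitting of \cite{KLT}. For $P=B$ it is the splitting of \cite{MvdK}. The
second assertion below is Thomsen's conjecture, recorded in \cite{Ta}.

\begin{Corollary}\label{cor:thomsen}
In characteristic $p$, the boundary of $T^*GL_n/P$ is the divisor of $f_P$.
Hence $f_P^{p-1}$ is the pushforward of the splitting that the Mehta--van der
Kallen splitting induces on $GL_n\times^B\lie n_P$.
\end{Corollary}

\subsection*{Example: $T^*\PP^{n-1}$, $n\geq4$}
Here $(a_1,a_2)=(1,n-1)$. Write $X=uv^T$, where $u$ spans $F_1$ and
$\sum u_jv_j=0$, and put $z_i=u_1v_1+\dots+u_iv_i$. Then
$f_P=z_1\cdots z_{n-1}$, and the boundary has the $n+1$ components
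\[
 u_1=0,\quad v_1=0,\quad z_2=0,\ \dots,\ z_{n-2}=0,\quad u_n=0,\quad v_n=0.
\]
They are the nodes of the affine diagram $\widetilde D_n$, obtained from
$A_{n-1}$ by cloning both ends.

\medskip
Now let $G$ be any simple group with maximal torus $T$, and let
$S=T\times\kk^\times$ act on $T^*G/P$. One would most like to extend the
atlas to $T^*G/B$ in all types. This cannot be done equivariantly, whatever
stratification one tries.

\begin{Theorem}\label{thm:no}
In characteristic zero, $T^*G/B$ has a stratification with an $S$-equivariant
Bruhat atlas if and only if $G$ is of type $A$.
\end{Theorem}

Some partial flag varieties of other types do behave as in type $A$.

\begin{Theorem}\label{thm:comin}
In characteristic zero, let $P$ be an intersection of at most two standard
cominuscule maximal parabolics of $G$. Then $T^*G/P$ has a stratification
with an $S$-equivariant Bruhat atlas. The diagram of $H$ is that of $G$ with
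two or three nodes cloned.
\end{Theorem}

This covers every cominuscule $G/P$, as well as $E_6/P_{1,6}$ and the
varieties $D_n/P$ with two end nodes marked. We do not classify all pairs
$(G,P)$ that admit an atlas, and we do not rule out non-equivariant atlases.

Our approach is to avoid computing inside $H/B_H$. We attach to each point of
$M$ a chain of parabolic subgroups, and do the same for each point of a Bruhat
cell. A chart and a cell then become contracting slices to the same group
orbit, which forces them to be isomorphic. Gluing Dynkin diagrams along a Levi
subdiagram is the idea of He, Knutson and Lu for $G/P$ (\cite{HKL}, see also
\cite{BH}), and our iterated gluing resembles the staircase diagrams of
\cite{RS}. The loop group constructions in \S\ref{sec:proofs} go back to
Lusztig \cite{Lu}, and in the cominuscule case to \cite{LRS}.

\section{Stratifications and Frobenius splittings}\label{sec:strat}

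All Kac--Moody groups are symmetrizable. Let $H$ be one, with Borel subgroups
$B_H$ and $B_H^-$, Weyl group $W_H$, real roots $\Phi$, simple roots
$\alpha_i$ and fundamental weights $\omega_i$. Let $T_H$ be the torus whose
character lattice is the root lattice. The \defn{Bruhat cell}
$X^v_\circ=B_HvB_H/B_H$ is an affine space on which $T_H$ acts linearly, with
weights $\Phi_v=\Phi^+\cap v\Phi^-$. Its \defn{open strata} are its
intersections with the $B_H^-wB_H/B_H$ for $w\leq v$. Their closures are its
\defn{strata} $Y_w$. We use the following standard facts.
\begin{enumerate}
\item[(B1)] The open stratum $w$ is smooth and irreducible of codimension
$\ell(w)$, and $Y_w\supseteq Y_{w'}$ if and only if $w\leq w'$. The open
stratum has a neighborhood that is, equivariantly and as a stratified space,
its product with $X^w_\circ$ (the Kazhdan--Lusztig lemma). The strata are
normal \cite{Ka}, and have rational singularities in characteristic zero
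\cite{KuS}.
\item[(B2)] (Chevalley's formula.) The ratio $p_{w\omega_i}/p_{v\omega_i}$ of
extremal Pl\"ucker coordinates has weight $v\omega_i-w\omega_i$. Its divisor
on $Y_w$ is
$\sum_{ws_\beta\gtrdot w}\langle\omega_i,\beta^\vee\rangle Y_{ws_\beta}$,
with $\beta>0$. For $w=e$ we call this function $f_i$.
\item[(B3)] A Bruhat interval of length two has exactly two middle elements.
Three distinct elements of $W_H$ are never all covered by each of two distinct
elements \cite[Theorem 3.2]{BCM}.
\end{enumerate}

The next lemma is also known in substance \cite{Kn,Ha,KLS}. We include the
argument because we need it for all $H$.

\begin{Lemma}\label{lem:cell}
Let $f=\prod f_i$. The form $\mathrm{vol}/f$ on $X^v_\circ$ is
$T_H$-invariant. In characteristic $p$, a scalar multiple of $f^{p-1}$ defines
a splitting whose compatibly split subvarieties are exactly the strata. In
every characteristic the strata are Cohen--Macaulay, they are generated by the
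boundary, and intersections of unions of strata are reduced.
\end{Lemma}

\begin{proof}
Invariance holds because $\sum_i(\omega_i-v\omega_i)=\sum_{\beta\in\Phi_v}\beta$.
Use the coordinates $x_{i_1}(c_1)\dot s_{i_1}\cdots x_{i_\ell}(c_\ell)\dot s_{i_\ell}$
given by a reduced word. Prepending the first factor leaves $f_i$ unchanged
for $i\neq i_1$. It replaces $f_{i_1}$ by $\pm c_1f_{i_1}$ plus terms free of
$c_1$. So the lexicographic leading term of $f$ is $\pm c_1\cdots c_\ell$.
The map defined by $f^{p-1}$ therefore sends $1$ to a function with nonzero
constant term. That function is $T_H$-invariant, hence constant, and we get a
splitting compatible with the boundary.

An element of length at least two covers two elements, and its stratum is a
component of the intersection of theirs. Thus the boundary generates the
strata, and all of them are compatibly split. Reducedness follows, in
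characteristic zero by spreading out.

We claim that on each open stratum the induced splitting is a nowhere
vanishing section of $\omega^{1-p}$. Suppose this holds for $w$, and let
$w'\gtrdot w$. By (B1) the union of the two open strata is smooth. The section
vanishes there only along the divisor $w'$, and to order exactly $p-1$ because
it is a compatible splitting. So its residue is nowhere zero, proving the
claim. A nowhere vanishing section locally generates
$\mathrm{Hom}(F_*\calO,\calO)$, and so is compatible with no proper subvariety
of a smooth variety. Hence there are no further compatibly split subvarieties.

Finally, $Y_w$ is normal and compatibly split with its boundary. By (B2) that
boundary supports a principal divisor, and its complement is smooth. So $Y_w$
is strongly $F$-regular, hence Cohen--Macaulay \cite{HH}. In characteristic
zero use (B1).
\end{proof}

Let a torus $S$ act on a smooth variety $M$. An \defn{$S$-equivariant Bruhat
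atlas} on $M$ consists of
\begin{enumerate}
\item a finite partition of $M$ into irreducible sets $M_w^\circ$, labelled by
distinct elements $w\in W_H$, whose closures $Y_w$ are called the strata;
\item a cover by $S$-stable open sets $U$, with isomorphisms
$U\cong X^v_\circ$ that carry $M_w^\circ\cap U$ to the open stratum $w$ and
are equivariant for homomorphisms $S\to T_H$.
\end{enumerate}
Both $v$ and the homomorphism may depend on $U$. Without $S$, this is the
definition in \cite[\S3]{KS}. The equivariant atlases of \cite{HKL,El} ask
for more, namely a single homomorphism and a degeneration of $M$.

\begin{Lemma}\label{lem:anti}
Let $M$ be a homogeneous vector bundle over $G/P$, let
$S=T\times\kk^\times$, and let $D\subset M$ be a reduced divisor. Suppose that
$M$ is covered by $S$-equivariant charts $U\cong X^v_\circ$ carrying $D$ to
the boundary. Then $D$ is the divisor of an $S$-invariant section $\sigma$ of
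$\omega_M^{-1}$. In characteristic $p$, a scalar multiple of $\sigma^{p-1}$ is
the only $S$-invariant splitting compatible with $D$.
\end{Lemma}

\begin{proof}
The bundle $\omega_M(D)$ has an invariant generator on each chart, so it has
weight zero at each fixed point. It therefore has degree zero on the
$T$-stable curves of $G/P$, and is trivial. Units on $M$ and on the charts are
constant, so a global generator is a multiple of $\mathrm{vol}/f$ on each
chart. Now apply Lemma \ref{lem:cell}. Any other invariant splitting
compatible with $D$ is $\sigma^{p-1}$ times an $S$-invariant regular function,
and such a function is constant.
\end{proof}

\section{The Bruhat atlas}\label{sec:atlas}

\subsection*{Chains}
A \defn{chain} $\calC$ consists of
\begin{itemize}
\item groups $G_0,\dots,G_d$, each a product of general linear groups or an
adjoint group;
\item parabolic subgroups $Q_m,P_{m+1}\leq G_m$, where $Q_0$ and $P_{d+1}$ are
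Borel subgroups;
\item for $1\leq m\leq d$, an identification of the adjoint Levi quotients of
$P_m$ and of $Q_m$ with a single group $L_m$.
\end{itemize}
The maps $P_m\to L_m\leftarrow Q_m$ are smooth, since the Levi subgroups here
have tori as centers. We \defn{propagate} the Borel subgroup $B_0=Q_0$ along
the chain: $B_m$ is the preimage in $Q_m$ of the image of $B_{m-1}\cap P_m$ in
$L_m$.

Let $I_m$ be the Dynkin diagram of $G_m$, let $J_m$ be that of $L_m$, and put
$J_{d+1}=\emptyset$. Say that $\calC$ is in \defn{standard position} if each
$G_m$ has opposite Borel subgroups $B_m^-\leq Q_m$ and $B_m^+\leq P_{m+1}$,
and the two sides induce the same pair of Borel subgroups of each $L_m$. Then
$B_m=B_m^-$, and $J_m$ is a subdiagram of both $I_{m-1}$ and $I_m$. Let $H$ be
the Kac--Moody group of the diagram obtained by gluing the $I_m$ along the
$J_m$, with no further edges. It is symmetrizable in all our examples. Choose
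simple root vectors that agree on the $J_m$. These give homomorphisms to $H$
from the simply connected covers $\widetilde G_m$ of the derived groups.

For $g=(g_m)\in\bG=\prod G_m$, the \defn{twist} $\calC^g$ is obtained by
replacing each $P_{m+1}$ by $g_mP_{m+1}g_m^{-1}$ and transporting its map to
$L_{m+1}$. Let $\calC$ be in standard position, and propagate along $\calC^g$.
There is a unique $x_m\in W_{I_m}$, shortest in $x_mW_{J_{m+1}}$, such that
$(B_m,g_mP_{m+1}g_m^{-1})$ is conjugate to $(B_m^-,x_mP_{m+1}x_m^{-1})$. The
\defn{label} of $\calC^g$ is
\[
 \lambda(\calC^g)=x_0x_1\cdots x_d\in W_H.
\]
Since $I_m\cap(I_{m+1}\cup\dots\cup I_d)=J_{m+1}$, lengths add in this
product, and the product determines its factors. Let $K$ be the group of
tuples $(q_m,p_{m+1})\in\prod Q_m\times P_{m+1}$ in which $p_m$ and $q_m$ have
the same image in $L_m$. It acts on $\bG$ by $g_m\mapsto q_mg_mp_{m+1}^{-1}$.
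Twists by elements of one $K$-orbit are conjugate, so they have the same label.

\begin{Lemma}\label{lem:model}
If $\calC$ is in standard position and $g_m\in\widetilde G_m$, then
$g_0\cdots g_d\in B_H^-\lambda(\calC^g)B_H$.
\end{Lemma}

\begin{proof}
Induct on $d$, the case $d=0$ being clear. Write $g_0=b\dot x_0lu$, where $b$
lies in the negative Borel subgroup, $l$ lies in the group generated by the
root subgroups of $J_1$, and $u$ lies in the unipotent radical of $P_1$. Then
$B_1=l^{-1}B_1^-l$. So $\lambda(\calC^g)=x_0w$, where $w$ is the label of the
chain on $G_1,\dots,G_d$ that starts with $B_1^-$ and is twisted by
$(lg_1,g_2,\dots,g_d)$.

Let $H'\leq H$ be generated by the root subgroups of $I'=I_1\cup\dots\cup I_d$.
As $I_0\cap I'=J_1$, the element $u$ lies in the unipotent radical of the
parabolic subgroup of type $I'$. Therefore
$g_0\cdots g_dB_H=b\dot x_0\,lg_1\cdots g_dB_H$. By induction
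$lg_1\cdots g_d\in(B_H^-\cap H')wB_H$. Since $x_0$ is shortest in $x_0W_{I'}$,
it conjugates $B_H^-\cap H'$ into $B_H^-$.
\end{proof}

Now let $\calC$ be any chain with maximal tori $T_m\leq Q_m\cap P_{m+1}$ such
that $T_{m-1}$ and $T_m$ have the same image in $L_m$. A \defn{run} is a
maximal sequence $(\beta_m)_{m_1\leq m\leq m_2}$, with $\beta_m$ a root of
$G_m$, in which $\beta_{m-1}$ and $\beta_m$ are the same root of $L_m$. It is
\defn{free} if $\beta_{m_1}$ is not a root of $Q_{m_1}$ and $\beta_{m_2}$ is
not a root of $P_{m_2+1}$. The root spaces along a run are identified with a
single line. Adding up the components along each free run defines a linear map
\[
 \nu\colon\mathrm{Lie}\,\bG\longrightarrow\bigoplus_{\text{free runs}}\kk .
\]

\begin{Proposition}\label{prop:slice}
Let a torus $S$ map to the $T_m$, compatibly with their maps to the $L_m$. Let
$S$ act linearly on an affine space $A$, with some cocharacter contracting $A$
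to $0$. Let $\varphi\colon A\to\bG$ be equivariant for conjugation, with
$\varphi(0)=1$ and $\nu\circ d\varphi_0$ bijective. Put $v=\lambda(\calC)$.
Then there is an isomorphism $A\cong X^v_\circ$, equivariant for a
homomorphism $S\to T_H$, that carries
$\{a:\lambda(\calC^{\varphi(a)})=w\}$ to the open stratum $w$.
\end{Proposition}

\begin{proof}
The propagated Borel subgroups $B_m$ contain $T_m$. Taking them as the
$B_m^-$ exhibits $\calC$ as the twist by $(\dot x_m)$ of a chain in standard
position, with $v=x_0\cdots x_d$. Let $\Sigma_m$ be the product of the root
subgroups of $G_m$ that lie in neither $B_m$ nor $P_{m+1}$. These are the root
subgroups for $\Phi_{x_m}$. Put $\Sigma=\prod\Sigma_m\subseteq\bG$. Since
lengths add, the map $g\mapsto g_0\dot x_0\cdots g_d\dot x_dB_H$ is an
isomorphism $\Sigma\cong X^v_\circ$. By Lemma \ref{lem:model} it matches labels
with open strata.

To define $S\to T_H$, let the root $x_0\cdots x_{m-1}\alpha_i$ of $H$, for
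$i\in I_m$, pull back to the character $\alpha_i$ of $T_m$. For $i\in J_m$
this agrees with the previous stage. The roots with $i\notin J_m$, over all
$m$, are unitriangular with respect to the simple roots, so they form a basis
of the root lattice. Hence the homomorphism is well defined, and
$\Sigma\cong X^v_\circ$ is equivariant.

The image of $\mathrm{Lie}\,K$ in $\mathrm{Lie}\,\bG$ consists of the tuples
$(q_m-p_{m+1})$. It contains the Lie algebras of all the $T_m$, as one sees by
solving from left to right. Along a run it is spanned by the differences of
consecutive root vectors, together with the first root vector if that lies in
$Q_{m_1}$, and the last if that lies in $P_{m_2+1}$. So this image is
$\ker\nu$. The roots in a run lie outside the $B_m$ exactly when the first one
lies outside $Q_{m_1}$. Thus the roots of $\Sigma$ are the last roots of the
free runs, and $\nu$ is bijective on the tangent space to $\Sigma$.

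It follows that the $S$-equivariant action map $K\times\Sigma\to\bG$ is smooth
at $(1,1)$. Cut $K\times\Sigma$ by $S$-eigenfunctions to get a subscheme that
is \'etale over $\bG$ at this point. Then $\varphi$ lifts equivariantly on the
formal neighborhood of $0$, giving an equivariant ring map
$\kk[K\times\Sigma]\to\widehat\calO_{A,0}$. The source is spanned by
eigenfunctions. Every eigenfunction in the target is a polynomial, because $S$
contracts $A$. So the lift is a morphism $(\kappa,\psi)\colon A\to K\times\Sigma$
with $\varphi=\kappa\cdot\psi$. In particular $\varphi$ and $\psi$ give the
same labels, and $\nu\circ d\psi_0=\nu\circ d\varphi_0$. Thus $\psi$ is a
graded map of positively graded affine spaces that is bijective on tangent
spaces at the origin. By graded Nakayama it is an isomorphism.
\end{proof}

\subsection*{The chain of a point of $M$}
Consider the lattice path from $(0,0)$ to $(r,r)$ whose horizontal steps are
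$(k-1,h(k))\to(k,h(k))$. Horizontal steps are the removals of
\S\ref{sec:intro}, and vertical steps are the additions. Given $(F,X)\in M$,
attach to the vertex $(i,j)$ the space
\[
 W_{ij}=(V\oplus F_j)/\Gamma_i,\qquad \Gamma_i=\{(x,-Xx):x\in F_i\},
\]
and the group $GL(W_{ij})\times\prod_{j<k\leq i}GL(\gr_k)$. Removing and adding
block $k$ give exact sequences
\[
 0\to\gr_k\to W_{k-1,j}\to W_{kj}\to0,\qquad
 0\to W_{i,k-1}\to W_{ik}\to\gr_k\to0.
\]
At a removal, let $P_m$ be the stabilizer of $\gr_k$ and let $Q_m=G_m$. At an
addition, let $P_m=G_{m-1}$ and let $Q_m$ be the stabilizer of $W_{i,k-1}$. The
exact sequences identify the adjoint Levi quotients. This uses \eqref{eq:adm}:
a block that is added before it is removed is a line, and contributes nothing
to them. Finally $W_{00}=V$, and $W_{rr}\cong V$ by $(x,y)\mapsto Xx+y$. Let
$Q_0$ and $P_{d+1}$ be the stabilizers of $E^\bullet$ and $E_\bullet$.

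In standard position a removal deletes the first $a_k$ basis vectors of
$W_{ij}$, and an addition inserts $a_k$ vectors at the front. So the glued
diagram is the one in \S\ref{sec:intro}. Let $M_w^\circ$ be the set of points
whose chain has label $w$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
\emph{The charts.} Fix a coordinate flag $F$, and let $b(c)$ be the block that
contains $e_c$. The preimage of the big cell at $F$ consists of the points
$(gF,gXg^{-1})$, where
\[
 (g-1)_{c'c}=0\ \text{ unless }b(c')>b(c),\qquad
 X_{c'c}=0\ \text{ unless }b(c')\leq h(b(c)).
\]
This is an affine space $A$, contracted by a suitable cocharacter of $T$
combined with a large multiple of the scaling.

For every $X$, the space $W_{ij}$ has a basis consisting of the $e_c=(e_c,0)$
with $b(c)>i$ and the $e_c'=(0,e_c)$ with $b(c)\leq j$. Let $\calC$ be the
chain of $(F,0)$. Just before block $k$ is removed, let $X^{(k)}$ be the
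endomorphism of $W_{k-1,h(k)}$ that sends $e_c$ to $(0,Xe_c)$ if $b(c)=k$ and
kills the other basis vectors. The chain of $(F,X)$ is the twist of $\calC$ by
the elements $1-X^{(k)}$. The chain of $(gF,gXg^{-1})$ is that of $(F,X)$ with
its two end flags moved by $g^{-1}$. It is therefore isomorphic to
$\calC^{\varphi(g,X)}$, where $\varphi(g,X)$ has the factors $1-X^{(k)}$, a
further factor $g$ on the left in $G_0$, and the factor $g^{-1}$ in $G_d$. This
map is equivariant if $(t,q)\in S$ acts by $t_c$ on $e_c$, by $qt_c$ on $e_c'$,
and by $t$ on each $\gr_k$.

Write $z\to z'$ for the root of the matrix unit that takes $z$ to $z'$. A run
inside one block lasts for the whole chain. It is not free, because $E^\bullet$
and $E_\bullet$ are opposite. For the other runs, note that a run starting at
an addition starts outside $Q_m$ exactly when it points to the added block.
Likewise, a run ending at a removal ends outside $P_{m+1}$ exactly when it
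points away from the removed block. So the free runs are these:
\begin{center}\small
\begin{tabular}{l|l|l|l}
 root & condition & duration & $\nu\circ d\varphi_0$\\ \hline
 $e_c\to e_{c'}$ & $b(c)<b(c')$, $c<c'$ & start to removal of $b(c)$ & $g_{c'c}$\\
 $e'_c\to e'_{c'}$ & $b(c)<b(c')$, $c>c'$ & addition of $b(c')$ to end & $-g_{c'c}$\\
 $e_c\to e'_{c'}$ & $b(c')\leq h(b(c))$ & addition of $b(c')$ to removal of $b(c)$ & $-X_{c'c}$
\end{tabular}
\end{center}
Each coordinate of $A$ appears exactly once in the last column. Proposition
\ref{prop:slice} now provides the charts.

\emph{The strata for $P=B$.} It remains to prove (2), which also shows that the
$M_w^\circ$ are irreducible. The strata of \cite{KS} are the closures of the
level sets of the double coset of
$\left[\begin{smallmatrix}X&g\\w_0g^{-1}&0\end{smallmatrix}\right]$, where $g$
represents $F$. This double coset is the relative position of two flags in
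$V\oplus V$. The first, $\calE$, is $E^\bullet\oplus0$ followed by
$V\oplus F_\bullet$. The second, $\calG$, is $\Gamma_\bullet$ followed by the
preimage of $E_\bullet$ under $(x,y)\mapsto Xx+y$.

We have $W_{ij}=\calE_{n+j}/\calG_i$, and the propagated flag on it is the one
induced by $\calE$. The label records the position of each line
$\calG_k/\calG_{k-1}$, $k\leq n$, in that flag. It then records the relative
position of the two flags modulo $\calG_n$. So the label and the double coset
determine one another. The level sets are irreducible by
\cite[Theorem 1.2(1)]{KS}.

\emph{The strata for general $P$.} When block $k$ is removed, the propagated
flag induces a complete flag in $\gr_k$. Refining $F$ by these flags defines a
set-theoretic section of $\widetilde M\to M$. Its image consists of the points
for which the lines of each $\gr_k$ are removed in increasing order of
position, and this is a condition on the label. At such points the two
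propagations agree at the vertices of the coarser path, and the two labels
determine one another. Hence each nonempty $M_w^\circ$ is the bijective image
of a level set in $\widetilde M$. Since $\widetilde M\to M$ is proper, the
closure of $M_w^\circ$ is the image of a stratum.
\end{proof}

\section{The obstruction outside type $A$}\label{sec:no}

In this section the characteristic is zero.

\begin{Lemma}\label{lem:fixed}
Let $\xi$ be a cocharacter of $T_H$. Its fixed locus in $X^v_\circ$, cut up by
the open strata, is equivariantly isomorphic to a Bruhat cell of a Kac--Moody
group. If $\xi\geq0$ on $\Phi_v$, then the fixed locus is a stratum.
\end{Lemma}

\begin{proof}
Let $\Phi'$ be the set of real roots killed by $\xi$. By \cite{Dy} it is the
root system of a Coxeter group $W'$, with simple roots $\Pi\subseteq\Phi^+$
whose mutual inner products are nonpositive. The difference of two elements of
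$\Pi$ has positive norm. If it were a root it would lie in $\Phi'$, contrary to
simplicity. So the root vectors of $\pm\Pi$ satisfy the Chevalley--Serre
relations.

Write $v=v'u$, with $v'\in W'$ and $u$ shortest in $W'v$. The elements of $\Pi$
that occur in $v'$ define a Kac--Moody group $H'$ and a homomorphism $H'\to H$.
The map $xB_{H'}\mapsto xuB_H$ identifies $X^{v'}_\circ$ with the coordinate
subspace of $X^v_\circ$ for $\Phi_v\cap\Phi'$, which is the fixed locus. It
sends the open stratum $w'$ into the open stratum $w'u$. This proves the first
claim.

A general fixed point lies in the open stratum $u$. By (B1), the $\xi$-weights
on $\Phi_v$ are those on $\Phi_u$ together with those on the tangent space to
that stratum. The sums of $\Phi_v$ and of $\Phi_u$ differ by an element of
$\mathbb Z\Phi'$, so the tangent weights add up to zero. If they are
nonnegative they all vanish, and the stratum is pointwise fixed.
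\end{proof}

Suppose from now on that $M=T^*G/B=G\times^B\lie n$ has an $S$-equivariant
Bruhat atlas, with boundary $D$. The tangent weights at the fixed point $wB$
are $-w\beta$ and $w\beta+\hbar$, where $\beta$ runs over the positive roots of
$G$ and $\hbar$ is the scaling character. So each chart is contracted to its
center by a cocharacter. It follows that the charts are the preimages of the
permuted big cells. By Lemma \ref{lem:anti}, $D$ is the divisor of a
$T$-invariant function of degree $\dim G/B$.

Let $\beta_k$ be a simple root of $G$, with minimal parabolic $P_k$, and put
\[
 C_k=P_k/B,\qquad E_k=G\times^B\lie n_{P_k}.
\]
The divisor $E_k$ is a $\PP^1$-bundle over $T^*G/P_k$, and $C_k$ is one of its
fibers. We have $E_j\cdot C_k=-\langle\beta_j,\beta_k^\vee\rangle$. In the
chart at $B$, the curve $C_k$ and the zero section are fixed loci of
nonnegative cocharacters. By Lemma \ref{lem:fixed} they are strata.

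\begin{Proposition}\label{prop:exc}
Each $E_k$ is a stratum.
\end{Proposition}

\begin{proof}
Suppose that $E_k$ is not a stratum. Let $C=C_k$ have label $y$, and let its
two fixed points have labels $v=ys_\gamma$ and $v'=ys_{\gamma'}$, with
$\gamma,\gamma'>0$. Then $\gamma\neq\gamma'$. We restrict everything to the
union $M'$ of the two charts, which is the preimage of the big cell of $G/P_k$.
Thus
\[
 M'\cong T^*\PP^1\times A,\qquad E:=E_k\cap M'\cong\PP^1\times A,\qquad E\cdot C=-2,
\]
where $A$ is an affine space. A cocharacter of $S$ contracts $A$ to $0$ and
$M'$ onto $C=\PP^1\times\{0\}$.

Let $D_i=Y_{s_i}$, for $i\in I$, be the boundary divisors that meet $M'$. They
all meet $C$. None of them contains a general fiber of $E$, so
$D_i\cdot C\geq0$. Their sum is principal, so $D_i\cdot C=0$. Hence each $D_i$
contains $C$ and is the divisor of a function $f_i$ on $M'$. Up to a scalar,
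$f_i$ is the function of (B2) in both charts. Also $y,v,v'\in W_I$.

\emph{Step 1: degrees on $C$.} For $w\leq y$, the divisor in (B2) is a Cartier
divisor on $Y_w$. Its degree on $C$ is the difference of the weights of its two
local equations, evaluated on a cocharacter that rotates $C$. Lift the two
images of that cocharacter in $T_H$ to the rational Cartan subalgebra of $H$,
and let $L$ be their difference, with the appropriate sign. The degree is then
$\langle w\omega_i,L\rangle$ plus a constant that depends only on $i$. It is
zero for $w=e$, so in general it equals $\langle\omega_i,w^{-1}L-L\rangle$.
Taking $w=y$ gives
\begin{equation}\label{eq:L}
 y^{-1}L-L=\gamma^\vee+\gamma'^\vee .
\end{equation}
Next take $w=s_i$, and put $c_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$ for
$j\neq i$. On $D_i$ we obtain Cartier divisors
\[
 \Delta_i=\sum_{j\neq i}c_{ij}Y_{s_js_i}\ \text{ of degree }-\alpha_i(L),\qquad
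 \Delta_i'=\sum_{j\neq i}c_{ij}Y_{s_is_j}\ \text{ of degree }\alpha_i(L).
\]
The claim about $\Delta_i'$ holds because
$\Delta_i+\Delta_i'=\sum_jc_{ij}D_j|_{D_i}$ is principal.

\emph{Step 2: a monomial that is constant on $E$.} Take the invariant form,
with $(\alpha_i^\vee,x)=\epsilon_i\alpha_i(x)$, so that
$\epsilon_ic_{ij}=\epsilon_jc_{ji}$. Scale it so that the numbers
$n_i=\epsilon_i\alpha_i(L)$ are integers, and put
$\phi=\prod_{i\in I}f_i^{n_i}$. By \eqref{eq:L} some $n_i$ is nonzero, so
$\phi$ is not constant. We claim that $\phi|_E$ has no zeros or poles.

Let $R$ be a component of $D_i\cap E$, with $n_i\neq0$. The set $D_i\cap E$ is
the product of $\PP^1$ with a connected cone in $A$. So a Cartier divisor on
$D_i$ has the same degree on all its fibers. One of $\Delta_i,\Delta_i'$ has
negative degree, and must contain $R$. By dimension $R=Y_{s_js_l}$ for some
$j,l$ with $c_{jl}\neq0$. The only boundary divisors that contain $R$ are $D_j$
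and $D_l$. Let $e_j$ and $e_l$ be the multiplicities of $R$ in $D_j\cap E$ and
$D_l\cap E$.

A general fiber of $R$ misses the other boundary divisors and the other
components of these two intersections. Near it, we have $E|_{D_j}=e_jR$ and
$\Delta_j'=c_{jl}R$ on $D_j$, and $E|_{D_l}=e_lR$ and $\Delta_l=c_{lj}R$ on
$D_l$. Comparing degrees,
\[
 e_j\alpha_j(L)=-2c_{jl},\qquad e_l\alpha_l(L)=2c_{lj}.
\]
So the order of $\phi|_E$ along $R$ is $n_je_j+n_le_l=0$. This proves the
claim, and $\phi|_E$ is a nonzero constant $\phi_0$.

\emph{Step 3: a critical point.} On $M'\setminus D$ write
$\Div(\phi-\phi_0)=eE+E'$, where $e>0$ and $E'$ is effective and does not
contain $E$. A general fiber of $E$ lies in $M'\setminus D$, and $E'$ has
degree $2e$ on it. So $E$ and $E'$ meet, at a point where $\phi\neq0$ and
$d\phi=0$. Say this point lies in the chart $X^v_\circ$. There $\phi$ is a
$T_H$-eigenfunction, and an eigenfunction with such a critical point has weight
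zero. The weight $\sum n_i\omega_i$ agrees with $(L,\cdot)$ on the
$\alpha_i^\vee$, $i\in I$, so by (B2) the weight of $\phi$ is $(vL-L,\cdot)$.
Therefore $vL=L$ and $y^{-1}L=s_\gamma L$. Now \eqref{eq:L} makes
$\gamma'^\vee$ a multiple of $\gamma^\vee$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Type $A$ is covered by Theorem \ref{thm:main}. Conversely, suppose that an
atlas exists. By Proposition \ref{prop:exc} we have $D=\sum E_j+D'$, where $D'$
is effective and contains no $E_k$. So
$\langle\sum_j\beta_j,\beta_k^\vee\rangle=D'\cdot C_k\geq0$ for all $k$. The sum
of the simple roots is dominant only in types $A_n$ and $B_n$. It remains to
exclude $B_n$ for $n\geq2$.

\emph{Reduction to rank two.} Take the Levi subgroup of type $B_2$, and the
fixed locus of its connected center. The component of this locus through $B$ is
$M_0=T^*Sp_4/B$. Stratify $M_0$ by the closures of the connected components of
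its intersections with the open strata. By Lemma \ref{lem:fixed}, each of its
charts is a Bruhat cell. So (B1), (B3) and Lemmas \ref{lem:cell} and
\ref{lem:anti} apply to $M_0$. Its zero section $Z$ is a stratum, and so are
its two divisors $E_s$ and $E_l$, for the short and long simple roots.

Let $\Lambda$ be the Lagrangian Grassmannian, with tautological bundle $\calF$
and ample generator $\calO(1)=\det\calF^*$. Then $Z=\PP(\calF)$ and
$E_s=Z\times_\Lambda\Sym^2\calF$. Over a flag $\langle a\rangle\subset F$, the
stratum $Y=E_s\cap E_l$ has fiber $\{ab:b\in F\}\subset\Sym^2F$.

The rest of the boundary of $M_0$ is cut out by a $T$-invariant section of
$\calO(1)$ that is quadratic on the fibers. The restriction of this section to
$E_s$ is pulled back from a section $\theta$ on $\Sym^2\calF$. Put
$\Theta(a,b)=\theta(ab)$, a section of $\calO(1)$ on the total space of
$\calF\oplus\calF$. It is symmetric and of bidegree $(2,2)$. Its divisor on $Y$
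is a reduced union of strata.

An irreducible factor of $\Theta$ of degree two in $b$ would define a stratum
that is singular along its divisor $Z$, contrary to normality. So every factor
has degree at most one in $b$, and by symmetry also in $a$. Exchanging $a$ and
$b$ permutes the factors. We can therefore write $\Theta=\mu B_1B_2$, where
$\mu$ is pulled back from $\Lambda$, and the $B_i$ are bilinear forms with
values in line bundles and with no factor pulled back from $\Lambda$. They
cannot both be alternating, since $\Theta$ is reduced. So we can group the
factors so that one of the following two cases holds.

\emph{Case 1: $B_2(a,b)=B_1(b,a)$.} Write $B_1=B^++B^-$ as the sum of its
symmetric and alternating parts. Both are nonzero, as $\Theta$ is reduced. If
$B_1$ takes values in $\calO(k)$, then $k\geq0$ by Borel--Weil applied to
$B^+$. Also $\mu$ is a section of $\calO(1-2k)$. So $k=0$, and
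$B^-=\mu'\cdot(a\wedge b)$ with $\mu,\mu'\in H^0(\Lambda,\calO(1))$.

The sections $\mu$ and $\mu'$ are weight vectors, and $\mu\mu'^2$ has weight
zero. The weights of $H^0(\Lambda,\calO(1))$ are $0$ and the four short roots,
each with multiplicity one. Hence $\mu'$ is a multiple of $\mu$. So on
$\{\mu=0\}$ we have $B_1B_2=(B^+)^2$. The unions of strata $\{\mu=0\}$ and
$\{B_1B_2=0\}$ in $Y$ then have a nonreduced intersection, contradicting Lemma
\ref{lem:cell}.

\emph{Case 2: $B_1$ and $B_2$ are symmetric, and $B_1$ is irreducible.} Over
the generic point of $\Lambda$, the form $B_1$ is nondegenerate, and $B_1,B_2$
span a pencil. Suppose first that $B_2$ is the only degenerate member of the
pencil, even after extending scalars. Then $B_2$ is a multiple of
$\eta(a)\eta(b)$ for a linear form $\eta$, and $B_1$ vanishes on
$\ker\eta\times\ker\eta$. So the three divisors $\eta(a)=0$, $\eta(b)=0$ and
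$B_1=0$ of $Y$ contain a common stratum of codimension two in $Y$. This
contradicts (B3).

So the pencil has a degenerate member that is proportional to neither $B_1$ nor
$B_2$. Its kernel sweeps out a divisor $Z'\subset Z$. Regard $B_1$ and $B_2$ as
linear forms on the fibers $\Sym^2F$ of $E_s\to Z$. Then $\theta=\mu B_1B_2$,
since the products $ab$ exhaust $\Sym^2F$. Let $B_3$ be the linear form that
defines $Y$ in $E_s$; it is the degenerate symmetric form with kernel
$\langle a\rangle$. The three forms define divisors $A_1,A_2,A_3$ of $E_s$,
each of which is a stratum.

At a general point of $Z$ the three forms are independent. So the components
$A_{ij}$ of $A_i\cap A_j$ that dominate $Z$ are three distinct strata of
dimension $5$. At a general point of $Z'$ the forms are dependent but pairwise
independent. Their common kernels along $Z'$ sweep out a variety $Z''$ of
dimension $4$. It lies in every $A_{ij}$, and is a stratum because it is a
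component of $A_{12}\cap A_{13}$. Thus each of the three strata $A_{ij}$
contains both $Z$ and $Z''$ as divisors. In a chart that meets $Z''$, this
contradicts (B3).
\end{proof}

\section{The remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Part (3), and the first two assertions of (4), follow from the atlas together
with (B1) and Lemmas \ref{lem:cell} and \ref{lem:anti}. The splitting of
$Fl(n)\times Mat_n$ restricts to the stratum $\widetilde M$. It pushes forward
along the flag bundle $\widetilde M\to M$ to an $S$-invariant splitting, which
is compatible with the images of the strata \cite[Lemma 1.1.8]{BK}. By (2)
these images include all the strata of $M$. Now apply uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thomsen}]
We first show that $f_P$ has no zero on $M_e^\circ$. Use the coordinates
$(g,X)$ of \S\ref{sec:atlas}, and identify each $W_{kk}$ with $V$ through its
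basis. Let $\tau_k$ be the diagonal matrix that is $t$ on block $k$ and $1$
elsewhere. Then
\[
 t+gXg^{-1}=g\cdot\tau_r(1+X^{(r)})\cdots\tau_1(1+X^{(1)})\cdot g^{-1}.
\]
We claim that at a point of $M_e^\circ$,
\[
 \tau_k(1+X^{(k)})\cdots\tau_1(1+X^{(1)})g^{-1}=y_k\,\delta_1\cdots\delta_k\,u_k,
 \qquad \delta_j=\mathrm{diag}(1^{n-a_j},t^{a_j}),
\]
where exponents in $\delta_j$ denote repetition, $u_k$ is upper unitriangular
over $\kk((t))$, $y_k\in GL_n(\kk[[t]])$, and $y_k(0)E^\bullet$ is the
propagated flag in $W_{kk}$.

For the inductive step put $y=(1+X^{(k)})y_{k-1}$. As the label is $e$, the
first $n-a_k$ columns of $y(0)$ span a complement to block $k$. So there is a
constant upper unitriangular $u$ such that the last $a_k$ columns of $y(0)u$
lie in block $k$. Then $y_k=\tau_kyu\delta_k^{-1}$ lies in $GL_n(\kk[[t]])$. At
$t=0$ its first $n-a_k$ columns give the flag induced on $W_{k,k-1}$, and its
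remaining columns lift the flag induced on $\gr_k$. This proves the claim.

The final flag is transverse to $E_\bullet$, so the Northwest minors of $gy_r$
are units. Hence each Northwest minor of $t+gXg^{-1}$ has the same order in $t$
at all points of $M_e^\circ$. That is, $f_P$ does not vanish there.

The divisor of $f_P$ is reduced because $f_P^{p-1}$ is a splitting, so it is at
most the boundary. The equation of the boundary is $T$-invariant of degree
$\dim GL_n/P$ by Lemma \ref{lem:anti}, and so is $f_P$. Their ratio is an
invariant regular function, hence constant. Thus $f_P^{p-1}$ is the splitting
of Theorem \ref{thm:main}(4). Since
$\widetilde M=GL_n\times^B\lie n_P$ is a stratum of $T^*GL_n/B$, the second
assertion follows from the first, applied to both $P$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comin}]
Take $G$ adjoint. Let $\mu_1,\mu_2$ be the minuscule coweights that define $P$,
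possibly equal. Put $\mu_0=\mu_3=0$ and $\nu_k=\mu_k-\mu_{k-1}$. The weights of
$(\nu_1,\nu_2,\nu_3)$ on $\lie g$ are $0$ and vectors $e_i-e_j$; call the
latter weight spaces $\lie g_{ij}$. Then
$\lie n_P=\lie g_{12}\oplus\lie g_{23}\oplus\lie g_{13}$. The product
$XY=[X_{12},Y_{23}]$ makes $\lie n_P$ an associative algebra whose commutator
is the Lie bracket. We may therefore identify the unipotent radical of $P$ with
$1+\lie n_P$.

\emph{The chain of a point.} For $(g,X)\in G\times\lie n_P$ put
$X_{\leq k}=\sum_{i<j\leq k}X_{ij}$ and
\[
 x_k=g\,(1-X_{\leq k}/t)^{-1}\,t^{-\mu_k}\in G((t)),\qquad 0\leq k\leq3.
\]
The coset $x_kG[[t]]$ depends only on the point of $G\times^P\lie n_P$. This is
clear for the Levi subgroup. For $p=1+Y$ and $X'=\Ad_pX$, consider
$(1-X'_{\leq k}/t)\,p\,(1-X_{\leq k}/t)^{-1}$. Its components in $\lie g_{ij}$
are constant, except that those with $i\leq k<j$ may have a simple pole.
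Conjugation by $t^{\mu_k}$ removes these poles, as required.

Let $G_k$ be the reductive quotient of $\calP_k=x_kG[[t]]x_k^{-1}$. Let $P_k$
and $Q_k$, for $1\leq k\leq3$, be the images of $\calP_{k-1}\cap\calP_k$ in
$G_{k-1}$ and $G_k$. We have $G_0=G$, and we identify $G_3$ with $G$ through
$x_3g^{-1}\in G[t^{-1}]$. Take $B$ and $B^-$ as the two end Borel subgroups.
This defines a chain, and hence a label, at each point of $T^*G/P$.

\emph{The charts.} Direct multiplication gives
\[
 x_{k-1}^{-1}x_k=(1+X^{(k)})\,t^{-\nu_k},\qquad X^{(k)}=\sum_{i<k}X_{ik}.
\]
At $(g,X)=(1,0)$, the groups $P_k$ and $Q_k$ are thus the opposite parabolics
$\{\nu_k\geq0\}$ and $\{\nu_k\leq0\}$, with the identity map between their Levi
subgroups. So each nonzero $\nu_k$ clones one node. The chain at $(g,X)$ is the
twist of this one by
\[
 \varphi(g,X)=(g,\ 1+X^{(2)},\ 1+X^{(3)},\ g^{-1}).
\]
Let $g$ range over the unipotent radical opposite to $P$. Then $\varphi$ is
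equivariant if $(z,q)\in S$ acts on $G_k$ through $z\mu_k(q)$.

A root in $\lie g_{ij}$ with $i<j$ has one free run, through
$G_i,\dots,G_{j-1}$, and this run detects its coordinate in $X$. A root in
$\lie g_{ij}$ with $i>j$ also has one free run. That run starts at $G_0$ if the
root is not in $B$, and ends at $G_3$ otherwise. It detects the coordinate of
the root in $g$. Roots of the Levi subgroup have no free runs. So Proposition
\ref{prop:slice} applies. The other charts are obtained by replacing the
$\mu_k$ with their conjugates under the Weyl group.

\emph{Irreducibility.} The cosets $x_kG[[t]]$ determine the point of $T^*G/P$.
Indeed the last one determines $\Ad_gX$, and the limits of the others under
loop rotation determine $gP$.

Fix a label $w=w_{(0)}\cdots w_{(3)}$, and let $\calI_k\leq\calP_k$ be the
Iwahori subgroup over $B_k$. Given $\calI_{k-1}$ and $w_{(k-1)}$, the coset
$x_kG[[t]]$ lies in a Schubert cell of $G_{k-1}/P_k$ of codimension
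$\ell(w_{(k-1)})$. The corresponding $\calI_k$ form a Bruhat cell of the affine
flag variety relative to $\calI_{k-1}$. Since
$\sum_k\dim G_{k-1}/P_k=\dim T^*G/P$, the level set of $w$ injects into the
space of galleries of a fixed type and of length
$N=\dim T^*G/P-\ell(w)+\ell(w_{(3)})$. The last factor of the label says that
the gallery ends in a prescribed orbit, of codimension $\ell(w_{(3)})$, of the
opposite Iwahori subgroup.

Following Deodhar \cite{De}, partition these galleries by the orbits of all
their terms. At each step the length of the orbit either goes up (one choice),
stays the same ($\kk^\times$ choices), or is forced down ($\kk$ choices). So a
piece with $b$ downward steps is irreducible of dimension
$N-\ell(w_{(3)})-b$. At most one piece has $b=0$, as one sees by reading the
gallery backwards. By the charts, the level set has pure dimension
$N-\ell(w_{(3)})$. Each of its components is therefore dense in that one piece,
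and by injectivity there is only one component.
\end{proof}

\begin{thebibliography}{MvdK}\small

\bibitem[BH]{BH} H.~Bao and X.~He, \emph{A Birkhoff--Bruhat atlas for partial
flag varieties}, arXiv:2007.09873.

\bibitem[BCM]{BCM} F.~Brenti, F.~Caselli and M.~Marietti, \emph{Special
matchings and Kazhdan--Lusztig polynomials}, Adv. Math. 202 (2006).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[De]{De} V.~Deodhar, \emph{On some geometric aspects of Bruhat
orderings I}, Invent. Math. 79 (1985).

\bibitem[Dy]{Dy} M.~Dyer, \emph{Reflection subgroups of Coxeter systems},
J. Algebra 135 (1990).

\bibitem[El]{El} B.~Elek, \emph{Toric surfaces with equivariant
Kazhdan--Lusztig atlases}, arXiv:1610.04667.

\bibitem[Ha]{Ha} C.~Hague, \emph{On the $B$-canonical splittings of flag
varieties}, arXiv:0908.4354.

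\bibitem[HKL]{HKL} X.~He, A.~Knutson and J.-H.~Lu, \emph{Bruhat atlases},
unpublished notes.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France 38 (1989).

\bibitem[Ka]{Ka} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of
Kac--Moody algebras}, arXiv:1707.03773.

\bibitem[Kn]{Kn} A.~Knutson, \emph{Frobenius splitting, point-counting, and
degeneration}, arXiv:0911.4941.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of
Richardson varieties}, J. Reine Angew. Math. 687 (2014).

\bibitem[KS]{KS} A.~Knutson and S.~V Sam, \emph{A Bruhat atlas for the
Mehta--van der Kallen stratification of $T^*GL_n/B$}, arXiv:2106.10350.

\bibitem[KLT]{KLT} S.~Kumar, N.~Lauritzen and J.~F.~Thomsen, \emph{Frobenius
splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999).

\bibitem[KuS]{KuS} S.~Kumar and K.~Schwede, \emph{Richardson varieties have
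Kawamata log terminal singularities}, arXiv:1203.6126.

\bibitem[LRS]{LRS} V.~Lakshmibai, V.~Ravikumar and W.~Slofstra, \emph{The
cotangent bundle of a cominuscule Grassmannian}, Michigan Math. J. 65 (2016).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Green polynomials and singularities of
unipotent classes}, Adv. Math. 42 (1981).

\bibitem[MvdK]{MvdK} V.~B.~Mehta and W.~van der Kallen, \emph{A simultaneous
Frobenius splitting for closures of conjugacy classes of nilpotent matrices},
Compositio Math. 84 (1992).

\bibitem[RS]{RS} E.~Richmond and W.~Slofstra, \emph{Staircase diagrams and
enumeration of smooth Schubert varieties}, J. Combin. Theory Ser. A 150 (2017).

\bibitem[Ta]{Ta} R.~Tange, \emph{A Frobenius splitting and cohomology vanishing
for the cotangent bundles of the flag varieties of $GL_n$}, arXiv:2412.14012.

\end{thebibliography}

\end{document}
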